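\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\s}{\Sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}

\begin{document}

\title[Class sums and tensor products]{Class sums and irreducible tensor
products for alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Morotti's theorem on irreducible tensor products of
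representations of alternating groups, in all characteristics. A class sum acts
as a scalar on an irreducible tensor product, and this forces one of the factors
to satisfy an explicit relation involving at most seven points. The relation
identifies that factor. No earlier classification of tensor products, for
symmetric or for alternating groups, is used.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $F$ of characteristic $p\geq 0$. For a finite
group $G$ it is rare that the tensor product of two $FG$-modules of dimension at
least 2 is irreducible. The exceptions have to be known in order to determine
the maximal subgroups of finite classical groups along the lines of \cite{a,as}.

For the symmetric groups $\s_n$ the exceptions were found in
\cite{z,bk,gk,gj,m1}. For the alternating groups $A_n$ the problem was solved
for $p=0$ in \cite{z,bk0}, for $p\geq 7$ in \cite{bk2} and for $p=5$ in
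\cite{m2}. Morotti \cite{m3} then treated $p=2$ and $p=3$ and, using the earlier
papers, obtained the following theorem. The purpose of this paper is to give a
simpler proof of it. The notation is explained in Section \ref{snot}.

\begin{theor}[{\cite[Theorem 1.1]{m3}}]\label{mt}
Suppose that $V$, $W$ and $V\otimes W$ are irreducible $FA_n$-modules and that
$\dim V,\dim W>1$. Then, after interchanging $V$ and $W$ if necessary, we are in
one of the following cases.
\begin{enumerate}
\item $p\nmid n$, $W\cong E^{(n-1,1)}$ and $V\cong E^\la_\pm$ for a
JS-partition $\la$.
\item $p=3$, $n=6$, $V\cong E^{(4,1^2)}_+$ and $W\cong E^{(4,1^2)}_-$.
\item $p=2$, $V$ is basic spin, and $V$ and $W$ do not both extend to $\s_n$.
\end{enumerate}
Conversely, the products in {\rm (i)} and {\rm (ii)} are irreducible. In
{\rm (i)} the product is $E^{(\la\setminus A)\cup B}$, with $A$ the highest
removable node and $B$ the second lowest addable node of $\la$. In {\rm (ii)} it
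is $E^{(4,2)}$.
\end{theor}

Starting from this theorem, Morotti later showed in \cite{m4} that case (iii)
occurs only for $n=5$. That result is neither used nor reproved here.

The proofs in \cite{bk2,m2,m3} construct several independent homomorphisms
$\End_F(V)\to\End_F(W)$. This requires the submodule structure of permutation
modules, which depends on $p$ and on $n$ modulo $p$, and a division into cases
according to the normal nodes and the numbers of rows of the partitions.

We use instead that $\sum_{g\in C}g\otimes g$ is a scalar on $V\otimes W$ for
every conjugacy class $C$. Averaging the first tensor factor over a suitable
small subgroup removes all but one or two orbits from this sum. For $p\neq 2$ we
take $C$ to be the class of double transpositions, and we find a single element
of $FA_7$, the same for all $p$, which annihilates $V$ or $W$. For $p=2$ we use
3-cycles. The products with $E^{(n-1,1)}$, and the products of two modules which
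extend to $\s_n$, are each settled by one explicit endomorphism. The outside
results we need are Kleshchev's branching rules, standard facts on basic spin
modules and Clifford algebras, and character tables for $n\leq 10$. In
particular the classification for $\s_n$, the results for $p=0$ and $p\geq 5$,
the Mullineux map and extension groups play no role.

Several ingredients have antecedents. The averaging is the device behind James's
submodule theorem \cite[\S4]{James}. Testing explicit group algebra elements on
composition factors of a restriction is a method of \cite{ks,brk,kmt,m2,m3}. Our
elements $q$ and $x$ occur in that work ($x$ is the element $x_3$ of
\cite{kmt}), and our $w$ is a relative of the element $x_{2^2}$ of \cite{m2}.
The branching arguments in Lemmas \ref{ljs} and \ref{lxy} are of a standard
kind, and versions of them appear in \cite{m2,m3}. The description of basic spin
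modules by Clifford algebras is classical.

Section \ref{snot} collects the background. In Section \ref{srec} we determine
which irreducible modules are annihilated by the elements $q,w,x,y$, and in
Section \ref{scl} we prove the averaging lemma. Section \ref{sns} excludes
products of two modules which extend to $\s_n$. Section \ref{sred} shows that
for $n\geq 11$ one factor is $E^{(n-1,1)}$ or basic spin, and Section \ref{snat}
deals with the factor $E^{(n-1,1)}$. Theorem \ref{mt} is deduced in Section
\ref{spf}.

\section{Notation and basic results}\label{snot}

Until Section \ref{spf} we assume that $n\geq 5$. Permutations are composed from
right to left. For distinct points we put
\[t_{ij}:=(i,j),\qquad L_i:=\sum_{j\neq i}t_{ij},\qquad
[i,j,k]:=(i,j,k)+(i,k,j).\]
An element of $F\s_n$ is called \emph{even} (\emph{odd}) if it is a linear
combination of even (odd) permutations. We often use that the annihilator of a
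module is a two-sided ideal, and so is stable under conjugation.

\subsection{Irreducible modules}

The irreducible $F\s_n$-modules are the heads $D^\la$ of the Specht modules
$S^\la$, for $\la$ a $p$-regular partition of $n$. They are self-dual
\cite[\S11]{James}. By Clifford theory there are two possibilities. Either
$E^\la:=D^\la\da_{A_n}$ is irreducible, or
$D^\la\da_{A_n}=E^\la_+\oplus E^\la_-$ with non-isomorphic irreducible summands
which are interchanged by the odd permutations. In the second case we say that
$D^\la$ \emph{splits}; then $D^\la\cong E^\la_\pm\ua^{\s_n}$, and $E^\la_\pm$
does not extend to $\s_n$. Every irreducible $FA_n$-module $V$ is contained in
some $D^\la$, and then $D^\la=V+\sigma V$ for any odd permutation $\sigma$. This
gives the following lemma at once.

\begin{lemma}\label{lpar}
Let $V\subseteq D^\la\da_{A_n}$ be irreducible.
\begin{enumerate}
\item If $u\in FA_n$ annihilates $V$ and $\sigma u\sigma^{-1}=\pm u$ for some
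odd permutation $\sigma$, then $u$ annihilates $D^\la$.
\item If $D^\la$ splits and an even element acts on it in the same way as an odd
element, then both act as zero.
\end{enumerate}
\end{lemma}

Let $M$ be the permutation module with basis $e_1,\ldots,e_n$. Put
\[z:=e_1+\cdots+e_n,\qquad S:=\Big\{\sum s_ie_i\ \Big|\ \sum s_i=0\Big\},\qquad
N:=S/(S\cap Fz).\]
Then $N\cong D^{(n-1,1)}$ restricts to the \emph{natural} module $E^{(n-1,1)}$.
If $p\nmid n$ then $M\cong F\oplus N$. For any $F\s_n$-module $D$ we have
$D\otimes M\cong D\da_{\s_{n-1}}\ua^{\s_n}$.

\subsection{Branching}

The residue of a node $(a,b)$ is $b-a$ modulo $p$. List the addable and
removable nodes of $\la$ of residue $i$ from top to bottom, and repeatedly
cancel an addable node against a removable node which immediately follows it.
The removable nodes which remain are \emph{normal}, and the lowest of them is
\emph{good}. The addable nodes which remain are \emph{conormal}. For the next
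lemma see \cite[Theorems 11.2.7, 11.2.8]{KBook} and \cite[Theorem 1.4]{k}.

\begin{lemma}\label{lbr}
Let $\la$ be a $p$-regular partition of $n$.
\begin{enumerate}
\item The socle of $D^\la\da_{\s_{n-1}}$ is the sum of the modules
$D^{\la\setminus A}$ with $A$ good. The dimension of
$\End_{\s_{n-1}}(D^\la)$ is the number of normal nodes of $\la$, and
$D^\la\da_{\s_{n-1}}$ is irreducible exactly when this number is $1$.
\item If $A$ is normal and $\la\setminus A$ is $p$-regular, then
$D^{\la\setminus A}$ is a composition factor of $D^\la\da_{\s_{n-1}}$.
\item We have $D^\la\ua^{\s_{n+1}}=\bigoplus_if_iD^\la$, where $i$ runs over the
residues and the summands lie in different blocks. The dimension of
$\End_{\s_{n+1}}(f_iD^\la)$ is the number of conormal nodes of residue $i$. If
there is such a node and $B$ is the highest one, then $f_iD^\la$ has socle
$D^{\la\cup B}$.
\end{enumerate}
\end{lemma}

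One calls $\la$ a \emph{JS-partition} if $D^\la\da_{\s_{n-1}}$ is irreducible.

\begin{lemma}\label{ljs}
Let $\la$ be a JS-partition with highest removable node $A$, and let
$\mu:=\la\setminus A$. Then $D^\la\da_{\s_{n-1}}\cong D^\mu$. A conormal node of
$\mu$ whose residue differs from that of $A$ is one of the two lowest addable
nodes of $\la$.
\end{lemma}

\begin{proof}
Let $B_1,R_1,B_2,\ldots,R_h,B_{h+1}$ be the addable and removable nodes of $\la$
from top to bottom, so that $A=R_1$. As $\la$ is $p$-regular, $B_k$ and $R_k$
have different residues. Hence $A$ is normal, and Lemma \ref{lbr}(i) gives the
first claim. For $k\geq 2$ the node $R_k$ is not normal, so it is cancelled
against some $B_j$ with $j<k$, and $j=k-1$ by induction. Thus the conormal nodes
of $\la$ are $B_h$ and $B_{h+1}$.

Let $i$ be a residue other than that of $A$. In passing from $\mu$ to $\la$, the
list for $i$ can only gain addable nodes and lose removable nodes. So conormal
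nodes of $\mu$ of residue $i$ are conormal for $\la$.
\end{proof}

\subsection{Basic spin modules}\label{sspin}

In this subsection $p=2$. Let
$\be_n:=(\lceil (n+1)/2\rceil,\lfloor(n-1)/2\rfloor)$ be the partition of $n$
into two parts which differ by 1 or 2. The module $D^{\be_n}$ and the
irreducible summands of $D^{\be_n}\da_{A_n}$ are called \emph{basic spin}. The
module $D^{\be_n}$ is a composition factor of the reduction of a basic spin
representation of a double cover of $\s_n$, and it splits unless
$n\equiv 2\pmod 4$; see \cite{Wales} and \cite[Theorems 1.1, 1.2]{Benson}. In
that representation the lift of order 3 of a 3-cycle has no eigenvalue 1. So
$1+[1,2,3]$ annihilates $D^{\be_n}$.

Let $\Cl$ be the Clifford algebra of $M$ with relations
\[e_i^2=0,\qquad e_ie_j+e_je_i=1\quad(i\neq j).\]
The group $\s_n$ acts on $\Cl$ by permuting the $e_i$. The subalgebra $\Cl_S$
generated by $S$ is the Clifford algebra of $S$, and
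$\Cl=\Cl_S\oplus e_n\Cl_S$. Let $\partial_i$ be the derivation of $\Cl$ with
$\partial_ie_j=\de_{ij}$. Checking on generators, we see that
\begin{equation}\label{eder}
su+us=\sum_is_i\,\partial_iu\qquad\text{for }s=\sum_i s_ie_i\in S
\text{ and }u\in\Cl.
\end{equation}
In particular the polar form on $S$ is the dot product, whose radical is
$S\cap Fz$.

\begin{lemma}\label{lspin}
Let $p=2$. The only irreducible $F\s_n$-module annihilated by $1+[1,2,3]$ is
$D^{\be_n}$. There is a $\s_n$-equivariant algebra homomorphism
$\pi:\Cl_S\to\End_F(D^{\be_n})$ with $\pi(e_i+e_j)=t_{ij}$ for all $i\neq j$.
\end{lemma}

\begin{proof}
Let $D$ be such a module. On $D$ we have, for distinct $i,j<n$,
\[t_{in}^2=1,\qquad t_{in}t_{jn}+t_{jn}t_{in}=[i,j,n]=1,\qquad
t_{in}+t_{jn}=t_{ij}[i,j,n]=t_{ij}.\]
The first two of these are the defining relations of $\Cl_S$ for the generators
$e_i+e_n$. So $D$ is an irreducible $\Cl_S$-module on which $e_i+e_j$ acts as
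$t_{ij}$. The Clifford algebra of a non-degenerate space of even dimension is a
matrix algebra \cite[Chapter II]{ch}. Hence $\Cl_S$ is a matrix algebra over $F$
if $n$ is odd, and over the two-dimensional local algebra $F[z]$ if $n$ is even.
In both cases it has only one irreducible module, so $D\cong D^{\be_n}$.
\end{proof}

\section{Recognition by annihilators}\label{srec}

We now introduce four elements of $F\s_n$ and show that they annihilate very few
irreducible modules. The first one is
\[q:=t_{13}-t_{23}-t_{14}+t_{24}.\]

\begin{lemma}\label{lq}
Assume that $\dim D^\la>1$ and that $q$ or $[1,2,3]-[1,2,4]$ annihilates
$D^\la$. Then $p=2$ and $\la=\be_n$.
\end{lemma}

\begin{proof}
Squaring $t_{13}-t_{23}=t_{14}-t_{24}$ gives $[1,2,3]=[1,2,4]$, so we may assume
that this relation holds on $D^\la$. By conjugation all $[i,j,k]$ act in the
same way, hence as a scalar $\kappa$. Since $A_n$ acts faithfully, $c:=(1,2,3)$
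is not a scalar. So its minimal polynomial is $X^2-\kappa X+1$. This divides
$X^3-1$, so $\kappa=-1$ and $1+c+c^2=0$ on $D^\la$.

If $p\neq 2$, let $v\in D^\la$ be an eigenvector for a non-trivial character of
the Klein four-subgroup of $A_4$. Then $v,cv,c^2v$ belong to three different
characters, contradicting $v+cv+c^2v=0$. So $p=2$ and Lemma \ref{lspin} applies.
\end{proof}

For seven distinct points define
\[w(\al_1,\al_2,\al_3\,|\,\ga_1,\ga_2\,|\,\de_1,\de_2):=
\sum_{r\neq s}\ \sum_{k,l=1}^2
\varepsilon_{rs}(-1)^{k+l}(\al_r,\ga_k)(\al_s,\de_l),\]
where $\varepsilon_{12}=\varepsilon_{23}=\varepsilon_{31}=1$ and
$\varepsilon_{sr}=-\varepsilon_{rs}$. These elements are all conjugate under
$\s_n$ to $w:=w(1,2,4\,|\,3,7\,|\,5,6)$.

\begin{lemma}\label{lw}
Let $p\neq 2$ and $n\geq 7$. If $w$ annihilates $D^\la$, then $D^\la$ or
$D^\la\otimes\sgn$ is isomorphic to $F$ or to $N$.
\end{lemma}

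\begin{proof}
Assume first that $n=7$, and let $h:=(1,2,3,4,5,6,7)$. The following table gives
the cycle type of $(\al,\ga)(\al',\de)h$ for the 24 terms of $w$. Rows are
labelled by $(\al,\al')$ and columns by $(\ga,\de)$. The sign of a term is the
product of the signs of its row and its column.
\[\begin{array}{c|cccc}
&+(3,5)&-(3,6)&-(7,5)&+(7,6)\\ \hline
+(1,2)&7&7&331&421\\
+(2,4)&511&421&421&322\\
+(4,1)&331&421&7&7\\
-(2,1)&331&421&7&7\\
-(4,2)&421&331&7&7\\
-(1,4)&421&322&511&421
\end{array}\]
So every character $\chi$ of $\s_7$ satisfies $\chi(wh)=2d(\chi)$, where
\[d(\chi):=\chi(511)+\chi(322)-2\chi(421).\]
Up to tensoring with $\sgn$, the ordinary irreducible characters $\chi^\nu$ give
\[\begin{array}{c|cccccccc}
\nu&(7)&(6,1)&(5,2)&(5,1^2)&(4,3)&(4,1^3)&(3^2,1)&(4,2,1)\\ \hline
511&1&1&-1&0&-1&0&1&0\\
322&1&-1&2&-1&-1&2&1&-1\\
421&1&0&0&-1&0&0&-1&1\\ \hline
d&0&0&1&1&-2&2&4&-3
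\end{array}\]
Suppose that $D^\la$ is not one of the four modules in the statement. By the
decomposition matrices of $\s_7$ (see \cite{James,Atl}), its Brauer character is
then, up to tensoring with $\sgn$, one of the following.
\begin{itemize}
\item For $p=3$: $\chi^{(5,2)}-1$, $\chi^{(5,1^2)}$ or $\chi^{(4,1^3)}$.
\item For $p\neq 3$: one of the last six characters of the table, or
$\chi^{(5,2)}-\chi^{(6,1)}$ or $\chi^{(4,3)}-1$ if $p=5$, or
$\chi^{(5,1^2)}-\chi^{(6,1)}+1$ if $p=7$.
\end{itemize}
The trace of the even element $wh$ on $D^\la$ is the reduction modulo $p$ of its
value under this virtual character. In each case $2d$ is non-zero in $F$. So
$wD^\la\neq 0$. In particular $w$ annihilates neither $D^{(5,2)}$ nor
$D^{(5,1^2)}$, as these have dimension greater than 6.

Now let $n\geq 8$ and $wD^\la=0$. Let $D^\mu$ be a submodule of
$D^\la\da_{\s_{n-1}}$. By induction, after tensoring $D^\la$ with $\sgn$ if
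necessary, $\mu$ is $(n-1)$ or $(n-2,1)$. By Lemma \ref{lbr}(i), $\la$ is one of
$(n)$, $(n-1,1)$, $(n-2,2)$, $(n-2,1^2)$. In the last two cases we remove nodes
from the first row. By Lemma \ref{lbr}(ii), $D^{(5,2)}$ or $D^{(5,1^2)}$ is then
a composition factor of $D^\la\da_{\s_7}$, which is impossible.
\end{proof}

For $p=2$ we use instead
\[y:=\sum(a,b,c),\qquad y':=\sum(a,c,b),\qquad x:=y+y',\]
where the sums run over $a\in\{1,2\}$, $b\in\{3,4\}$ and $c\in\{5,6\}$.

\begin{lemma}\label{lxy}
Let $p=2$ and $n\geq 7$. If $x$ annihilates $D^\la$, then $\la$ has at most two
rows. If $y$ also annihilates $D^\la$, then $\la$ is $(n)$, $(n-1,1)$ or
$\be_n$.
\end{lemma}

\begin{proof}
Suppose that $\la$ has at least three rows. Let $k$ be minimal with
$\la_k\geq\la_{k+1}+2$, or let $k$ be the number of rows if there is no such
index. The addable nodes in rows $1,\ldots,k$ do not have the residue of
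$(k,\la_k)$, so this node is normal. Removing it leaves a 2-regular partition,
and the number of rows drops only if $\la=(k,k-1,\ldots,1)$. By repeated use of
Lemma \ref{lbr}(ii), $D^{(3,2,1)}=S^{(3,2,1)}$ is a composition factor of
$D^\la\da_{\s_6}$.

The character of $S^{(3,2,1)}$ is odd exactly on the 5-cycles. Let
$h:=(1,2,3,4,5)$. We count the terms $g$ of $x$ for which $gh$ is a 5-cycle.
Each of the four supports $\{a,b,5\}$ gives one, namely $g=(a,b,5)$. If $g$
moves 6, then $gh$ must fix a point $i\leq 5$, so $gh(i)=i$. This happens only
for $g=(3,2,6)$, and then $gh$ is a 5-cycle. The total is five, so $xh$ has
trace 1 on $D^{(3,2,1)}$. Hence $xD^\la\neq 0$.

Now suppose that $\la=(\la_1,\la_2)$ with $\la_2\geq 2$ and
$\la_1-\la_2\geq 3$. If $\la_1-\la_2\geq 4$, remove a node from the first row.
If $\la_1-\la_2=3$ and $\la_2\geq 3$, remove one from the second row. These
nodes are normal, so $D^{(5,2)}$ is a composition factor of $D^\la\da_{\s_7}$.
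Identify the permutation module $M^{(5,2)}$ with the span of the monomials
$X_iX_j$, $i\neq j$. As $p=2$, the element $y$ annihilates every monomial whose
indices miss one of the pairs $\{1,2\}$, $\{3,4\}$, unless an index is 5 or 6.
Therefore
\[y\cdot(X_1+X_7)(X_2+X_3)=y\cdot X_1X_3=(X_1+X_3)(X_5+X_6).\]
So $y$ maps a polytabloid to a polytabloid. The latter generates $S^{(5,2)}$ and
so has non-zero image in $D^{(5,2)}$. Hence $yD^\la\neq 0$.
\end{proof}

\section{Class sums}\label{scl}

Let $H$ be a subgroup of a finite group $G$ and let $\theta:H\to F^\times$ be a
homomorphism. For $u\in FG$ put
\[u_\theta:=\sum_{h\in H}\theta(h)\,huh^{-1}.\]
Then $(kuk^{-1})_\theta=\theta(k)^{-1}u_\theta$ for $k\in H$. Summing over
cosets we also obtain:
\begin{equation}\label{ezero}
u_\theta=0\ \text{ if $u$ commutes with a subgroup $K\leq H$ with }
\sum_{k\in K}\theta(k)=0.
\end{equation}
We let $FG\otimes FG$ act on a tensor product $V\otimes W$ factor by factor.

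\begin{lemma}\label{lkey}
Let $V$ and $W$ be $FG$-modules with $V\otimes W$ irreducible, let $C$ be a
conjugacy class of $G$, and assume that $\sum_{h\in H}\theta(h)=0$. Let
$g_1,\ldots,g_r\in C$ represent distinct $H$-orbits of length $|H|$, and assume
that $g_\theta=0$ for all $g\in C$ outside these orbits. Then
\[\sum_{s=1}^r(g_s)_\theta\otimes(g_s)_{\theta^{-1}}\]
annihilates $V\otimes W$.
\end{lemma}

\begin{proof}
By Schur's lemma $T:=\sum_{g\in C}g\otimes g$ acts on $V\otimes W$ as a scalar.
So $V\otimes W$ is annihilated by
\[\sum_{h\in H}\theta(h)(h\otimes 1)T(h^{-1}\otimes 1)
=\sum_{g\in C}g_\theta\otimes g
=\sum_{s=1}^r\sum_{k\in H}\theta(k)^{-1}(g_s)_\theta\otimes kg_sk^{-1}.\qedhere\]
\end{proof}

\section{Non-split case}\label{sns}

In this section both factors extend to $\s_n$.

\begin{theor}\label{tns}
If $V=E^\la$ and $W=E^\mu$ have dimension greater than $1$, then $V\otimes W$ is
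a reducible $FA_n$-module.
\end{theor}

\begin{proof}
Assume that $V\otimes W$ is irreducible for $A_n$, and so also for $\s_n$. Apply
Lemma \ref{lkey} to the transpositions of $\s_n$, with
$H=\langle t_{12},t_{34}\rangle$ and $\theta=\sgn$. By \eqref{ezero} only the
orbit of $t_{13}$ contributes, and $(t_{13})_\theta=q$. So $q\otimes q$
annihilates $V\otimes W$, and we may assume that $qV=0$. By Lemma \ref{lq} we
have $p=2$ and $\la=\be_n$. As $D^{\be_n}$ does not split, $n\equiv 2\pmod 4$.

We use the notation of \S\ref{sspin}. We have $z\in S$ and $z^2=\binom n2=1$, so
the central element $z$ of $\Cl_S$ satisfies $\pi(z)=1$. If $s\in S$ and
$\pi(s)$ is a scalar, then $s\in Fz$ by \eqref{eder}. In particular $\pi$ is
injective on $S$. Now
\[\sum_{i<j}t_{ij}\otimes t_{ij}=(\pi\otimes 1)\Big(\sum_ie_i\otimes L_i\Big)\]
is a scalar on $V\otimes W$. So $\sum_i\varphi(L_i)e_i\in Fz$ for every linear
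form $\varphi$ on $\End_F(W)$. Thus all $L_i$ act on $W$ in the same way, and
hence as a scalar $\ell$.

We construct an $A_n$-endomorphism of $V\otimes W$ from the elements
\[\Theta:=\sum_{i,j,k\text{ distinct}}e_ie_je_k\otimes(i,j,k)
\in\Cl\otimes\End_F(W),\qquad \Delta:=\sum_{i<j}e_ie_j\in\Cl.\]
The element $\Theta$ is $\s_n$-invariant. Each transposition $(i,i+1)$ sends
$\Delta$ to $\Delta+1$, so $\Delta$ is $A_n$-invariant. (It is the element used
to define the Arf invariant.)

Let $\partial:=\sum_i\partial_i$, acting on the first tensor factor. Since
$\partial(a+e_nb)=b$ for $a,b\in\Cl_S$, the kernel of $\partial$ on $\Cl$ is
$\Cl_S$. We have $\partial z=0$ and $\partial\Delta=z$, so
$\partial(z\Delta)=1$. Further
\[\partial\Theta=\sum_{a\neq b}e_ae_b\otimes
\sum_{m\neq a,b}\big((m,a,b)+(a,m,b)+(a,b,m)\big).\]
The first and third 3-cycles cancel, and
$\sum_m(a,m,b)=t_{ab}(L_a-t_{ab})=\ell t_{ab}+1$ on $W$. This is symmetric in
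$a$ and $b$. Hence
\[\partial\Theta=1\otimes\sum_{a<b}(\ell t_{ab}+1)=\kappa\,(1\otimes 1)\]
for some $\kappa\in F$, because the sum is central in $F\s_n$. It follows that
\[Y:=\Theta+\kappa\,z\Delta\otimes 1\]
lies in $\Cl_S\otimes\End_F(W)$. As $Y$ is $A_n$-invariant, $(\pi\otimes 1)(Y)$
is a scalar.

Take commutators with $e_1+e_2$ and then with $e_3+e_4$. By \eqref{eder},
$\pi\otimes 1$ annihilates
$Z:=(\partial_3+\partial_4)(\partial_1+\partial_2)Y$. The term $z\Delta$ does
not contribute to $Z$, since $(\partial_1+\partial_2)(z\Delta)=z(e_1+e_2)$. Each
3-cycle occurs three times in $\Theta$, so
\[Z=\sum_{a\in\{1,2\}}\ \sum_{b\in\{3,4\}}\ \sum_{k\neq a,b}e_k\otimes[a,b,k].\]
The first components of $Z$ lie in $M\cap\Cl_S=S$, on which $\pi$ is injective.
So $Z=0$. The coefficient of $e_1$ gives $[1,2,3]=[1,2,4]$ on $W$. By Lemma
\ref{lq} we get $W\cong V\cong V^*$. Then $V\otimes W$ has a trivial submodule,
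a contradiction.
\end{proof}

\section{Reduction to natural and basic spin modules}\label{sred}

Throughout this section $n\geq 11$, and $V$, $W$ and $V\otimes W$ are
irreducible $FA_n$-modules with $\dim V,\dim W>1$. Choose $\la$ and $\mu$ with
$V\subseteq D^\la$ and $W\subseteq D^\mu$. Let $\om\in F$ satisfy
$1+\om+\om^2=0$. Then $\om^3=1$, and $\om^{-1}$ satisfies the same equation. If
$p=3$ then $\om=1$.

\begin{theor}\label{todd}
If $p\neq 2$, then $V$ or $W$ is isomorphic to $E^{(n-1,1)}$.
\end{theor}

\begin{proof}
Label eleven points as $a_i$ ($i\in\Z/5$) and $b_k,c_k$ ($k\in\Z/3$). Let
$H\leq A_n$ be the direct product of the dihedral group of all maps
$a_i\mapsto a_{\pm i+r}$ with the groups generated by $(b_0,b_1,b_2)$ and
$(c_0,c_1,c_2)$. Let $\theta$ take the value $-1$ on the five reflections and
the value $\om$ on these two 3-cycles.

Let $g$ be a double transposition with $g_\theta\neq 0$. By \eqref{ezero}, $g$
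moves some $b_k$ and some $c_l$, and so at most two of the $a_i$. If $g$ moves
at most one of them, or interchanges two of them, then it commutes with a
reflection, contradicting \eqref{ezero}. So $g=(a_i,b_k)(a_j,c_l)$ with
$i\neq j$. These elements form two $H$-orbits of length $|H|$, given by
$j-i=\pm1$ and by $j-i=\pm2$. By Lemma \ref{lkey}, $V\otimes W$ is annihilated
by
\[(g_1)_\theta\otimes(g_1)_{\theta^{-1}}+(g_2)_\theta\otimes(g_2)_{\theta^{-1}},
\qquad\text{where }g_s:=(a_0,b_0)(a_s,c_0).\]
So either $(g_1)_\theta$ and $(g_2)_\theta$ are linearly dependent in
$\End_F(V)$, or $(g_1)_{\theta^{-1}}$ annihilates $W$. After interchanging $V$
with $W$ and $\om$ with $\om^{-1}$ in the second case, $V$ is annihilated by an
element
\[u=\sum_{i\neq j}\ \sum_{k,l}m(j-i)\,\om^{k+l}\,(a_i,b_k)(a_j,c_l),\]
where $m:\Z/5\to F$ is non-zero and $m(-r)=-m(r)$. Conjugation by the odd
permutation $(b_0,c_0)(b_1,c_1)(b_2,c_2)$ sends $u$ to $-u$. So $uD^\la=0$ by
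Lemma \ref{lpar}(i).

We average once more, now inside $\s_n$. Let
$w'=w(\al_1,\al_2,\al_3\,|\,\ga_1,\ga_2\,|\,\de_1,\de_2)$, and let
$H'\cong\s_3\times\s_2\times\s_2$ be the product of the symmetric groups on the
three sets of points. A double transposition which commutes with no
transposition of $H'$ moves two $\al$'s without interchanging them, one $\ga$
and one $\de$. So it is one of the 24 terms of $w'$. These terms form a single
$H'$-orbit, and $((\al_1,\ga_1)(\al_2,\de_1))_{\sgn}=w'$. Averaging over $H'$
with respect to $\sgn$ therefore gives, by \eqref{ezero},
\[u_{\sgn}=\langle u,w'\rangle\,w',\]
where $\langle\ ,\ \rangle$ is the bilinear form for which the permutations are
orthonormal.

For $0\neq r\in\Z/5$ take $w'=w(a_{-r},a_r,b_1\,|\,b_0,a_0\,|\,c_0,a_{2r})$. The
terms of $w'$ which can occur in $u$ are
\[(a_{-r},b_0)(a_r,c_0)-(a_r,b_0)(a_{-r},c_0)
+(b_1,a_0)(a_r,c_0)-(b_1,a_0)(a_{-r},c_0).\]
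So $\langle u,w'\rangle=2(m(2r)+\om m(r))$. If this vanished for all $r$, then
$-m(r)=m(4r)=\om^2m(r)$, and so $m=0$ since $1+\om^2=-\om\neq 0$. Hence some
$w'$ annihilates $D^\la$, and then so does $w$. Lemma \ref{lw} gives
$V\cong E^{(n-1,1)}$.
\end{proof}

\begin{theor}\label{ttwo}
If $p=2$, then $V$ or $W$ is isomorphic to $E^{(n-1,1)}$ or is basic spin.
\end{theor}

\begin{proof}
Let $H$ be generated by $(1,2,7)$, $(3,4,8)$ and $(5,6,9)$, and let $\theta$
take the value $\om$ on each generator. By \eqref{ezero}, a 3-cycle $g$ with
$g_\theta\neq0$ moves one point from each of these three sets. Such 3-cycles
form two $H$-orbits of length $|H|$. So by Lemma \ref{lkey}
\[(1,3,5)_\theta\otimes(1,3,5)_{\theta^{-1}}
+(1,5,3)_\theta\otimes(1,5,3)_{\theta^{-1}}\]
annihilates $V\otimes W$. This remains true if we conjugate either tensor factor
by an element of $A_n$. It then also remains true for elements of $\s_9$, since
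we may multiply them by $(10,11)$.

In each tensor factor take the sum of all conjugates under
$\langle t_{12},t_{34},t_{56}\rangle$. The terms involving 7, 8 or 9 cancel in
pairs. Thus $(1,3,5)_{\theta^{\pm1}}$ becomes $(1+\om^{\pm1})^3y=y$, and
likewise $(1,5,3)_{\theta^{\pm1}}$ becomes $y'$. Conjugation by $(1,3)(2,4)$
interchanges $y$ and $y'$. Hence both
\[y\otimes y+y'\otimes y'\qquad\text{and}\qquad y\otimes y'+y'\otimes y\]
annihilate $V\otimes W$. Their sum is $x\otimes x$, so we may assume that
$xV=0$. Then $y=y'$ on $V$, so $y\otimes x$ annihilates $V\otimes W$. Thus
$yV=0$ or $xW=0$. Since $x$ and $y$ commute with $t_{12}$, Lemma \ref{lpar}(i)
allows us to replace $V$ and $W$ by $D^\la$ and $D^\mu$ in these equations.

If $yV=0$, the theorem follows from Lemma \ref{lxy}. If $xW=0$, then $\la$ and
$\mu$ both have two rows by the same lemma. By Theorem \ref{tns} one of $D^\la$
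and $D^\mu$ splits, say $D^\la$. Every tabloid with two rows is fixed by a
transposition of $\s_3$, so $\sum_{g\in\s_3}g$ annihilates $D^\la$. By Lemma
\ref{lpar}(ii) so does its even part $1+[1,2,3]$. Hence $\la=\be_n$ by Lemma
\ref{lspin}.
\end{proof}

\section{Tensor products with the natural module}\label{snat}

In this section $n\geq 5$ and $D^\la$ splits. Write
$D^\la\da_{A_n}=V\oplus V'$ with $V=E^\la_\pm$, so that
\[(D^\la\otimes N)\da_{A_n}=(V\otimes N)\oplus(V'\otimes N).\]
The odd permutations interchange these two summands.

\begin{lemma}\label{lX}
Assume that the $L_i$ annihilate $D^\la$. Then there is a $\s_n$-endomorphism
$\overline X$ of $D^\la\otimes N$ with $\overline X^2=n$ which maps each of
$V\otimes N$ and $V'\otimes N$ into the other. If $qD^\la\neq 0$ then
$\overline X\neq 0$.
\end{lemma}

\begin{proof}
Consider the $\s_n$-endomorphism of Jucys--Murphy type of $D^\la\otimes M$ given
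by
\[X(v\otimes e_i):=\sum_{j\neq i}t_{ij}v\otimes e_j.\]
By assumption $X$ annihilates $D^\la\otimes z$ and has image in
$D^\la\otimes S$. So it induces an endomorphism $\overline X$ of
$D^\la\otimes N$, which interchanges the two summands because the $t_{ij}$ are
odd. For $k\neq i$ we have on $D^\la$
\[\sum_{j\neq i,k}t_{jk}t_{ij}=\sum_{j\neq i,k}t_{ik}t_{jk}
=t_{ik}(L_k-t_{ik})=-1.\]
So $X^2(v\otimes e_i)=v\otimes(ne_i-z)$, and $\overline X^2=n$. Finally, the
difference of the third and fourth coordinates is a well defined linear form on
$N$. Applied to $X(v\otimes(e_1-e_2))$ it gives $qv$.
\end{proof}

\begin{theor}\label{tnec}
If $V\otimes N$ is irreducible and $V$ is not basic spin, then $p\nmid n$ and
$\la$ is a JS-partition.
\end{theor}

\begin{proof}
Both $V\otimes N$ and $V'\otimes N$ are irreducible of dimension greater than
$\dim V$. Therefore
\begin{equation}\label{ehom}
\Hom_{\s_n}(D^\la,D^\la\otimes N)=0.
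\end{equation}
The element $\sum_iL_i$ is central and odd, so it annihilates $D^\la$ by Lemma
\ref{lpar}(ii). Hence $v\mapsto\sum_iL_iv\otimes e_i$ is a homomorphism
$D^\la\to D^\la\otimes S$. By \eqref{ehom} its image lies in $D^\la\otimes z$.
So all $L_i$ act on $D^\la$ in the same way, hence as a scalar, and this scalar
is zero by Lemma \ref{lpar}(ii).

By Lemmas \ref{lq} and \ref{lX} we have $\overline X\neq 0$. Its restrictions to
$V\otimes N$ and $V'\otimes N$ are conjugate under an odd permutation, so both
are non-zero, and so both are isomorphisms. As $\overline X^2=n$, we get
$p\nmid n$. Then $M\cong F\oplus N$, and \eqref{ehom} shows that
\[\End_{\s_{n-1}}(D^\la)\cong\Hom_{\s_n}(D^\la,D^\la\otimes M)\]
has dimension 1. So $\la$ is a JS-partition by Lemma \ref{lbr}(i).
\end{proof}

\begin{theor}\label{tsuf}
If $p\nmid n$ and $\la$ is a JS-partition, then $V\otimes N$ is irreducible. It
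is isomorphic to $E^{(\la\setminus A)\cup B}$, with $A$ and $B$ as in Theorem
\ref{mt}.
\end{theor}

\begin{proof}
The odd element $L_n$ commutes with $\s_{n-1}$. So it acts on $D^\la$ as a
scalar, which is zero by Lemma \ref{lpar}(ii). Its conjugates $L_i$ then also
act as zero. Put $U:=V\otimes N$. By Lemma \ref{lX} we have $U\cong V'\otimes N$.
As $D^\la\otimes N\cong U\ua^{\s_n}$, Frobenius reciprocity gives
\[\dim\End_{\s_n}(D^\la\otimes N)=2\dim\End_{A_n}(U).\]

Let $\mu:=\la\setminus A$ and let $r$ be the residue of $A$. By Lemma \ref{ljs},
\[D^\la\oplus(D^\la\otimes N)\cong D^\la\otimes M\cong D^\mu\ua^{\s_n}
=\bigoplus_if_iD^\mu.\]
The non-zero $f_iD^\mu$ have simple socles, described in Lemma \ref{lbr}(iii).
By the Krull--Schmidt theorem $D^\la\cong f_rD^\mu$ and
$D^\la\otimes N\cong\bigoplus_{i\neq r}f_iD^\mu$. So $2\dim\End_{A_n}(U)$ is the
number of conormal nodes of $\mu$ with residue other than $r$. By Lemma
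\ref{ljs} it follows that $\End_{A_n}(U)=F$, and that these nodes are exactly
the two lowest addable nodes of $\la$. The higher of them is $B$. Thus
$D^{\mu\cup B}\subseteq D^\la\otimes N$ by Lemma \ref{lbr}(iii).

As irreducible $F\s_n$-modules are self-dual, the dual of an irreducible
$FA_n$-module is isomorphic to the module itself or to its conjugate under an
odd permutation. Since $U\cong V'\otimes N$, the module $U$ is isomorphic both
to its dual and to its conjugate. So if $E$ is an irreducible submodule of $U$,
then $E^*$ embeds in $U$, and $E$ is a quotient of $U$. The composition
$U\to E\to U$ is a non-zero scalar, so $U=E$ is irreducible.

Finally $D^{\mu\cup B}\da_{A_n}$ is multiplicity free and is contained in
$U\oplus U$. So it is isomorphic to $U$.
\end{proof}

\section{Proof of Theorem \ref{mt}}\label{spf}

For $n\leq 4$ all irreducible $F\s_n$-modules have dimension at most 3. So there
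is no irreducible product of the kind considered, and every $E^\la_\pm$ has
dimension 1. We may therefore assume that $n\geq 5$.

The converse statement for (i) is Theorem \ref{tsuf}. For (ii), let $p=3$. The
modules $E^{(4,1^2)}_\pm$ are the two irreducible $FA_6$-modules of dimension 3,
and the product of their Brauer characters is that of the 9-dimensional module
$E^{(4,2)}$; see \cite{Atl}.

Now let $V$, $W$ and $V\otimes W$ be irreducible with $\dim V,\dim W>1$. We
claim that (ii) holds, or that one of the factors is natural or basic spin.

{\bf Case 1:} $n\geq 11$. The claim holds by Theorems \ref{todd} and
\ref{ttwo}.

{\bf Case 2:} $5\leq n\leq 10$. Let $b_n$ be the largest degree of an ordinary
irreducible character of $A_n$. Let $d_n$ be the least dimension, over all
characteristics, of an irreducible $A_n$-module which is not trivial, natural or
basic spin. The tables in \cite{ATLAS,Atl} give
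\[\begin{array}{c|cccccc}
n&5&6&7&8&9&10\\ \hline
b_n&5&10&35&70&216&567\\
d_n&3&3&8&13&19&26
\end{array}\]
We have $\dim V\cdot\dim W\leq b_n$. For $n\neq 6$ the claim follows from
$d_n^2>b_n$. For $n=6$ both factors have dimension 3, which occurs only for
$p=3$. They are not isomorphic, since the symmetric tensors form a proper
submodule of $V\otimes V$. So (ii) holds.

This proves the claim. By Theorem \ref{tns} the two factors do not both extend
to $\s_n$. So if one of them is basic spin, then (iii) holds. In the remaining
case we may assume that $W\cong E^{(n-1,1)}$ and that $V$ is not basic spin.
Then $V\cong E^\la_\pm$ for some $\la$, as $W$ extends to $\s_n$, and (i) holds
by Theorem \ref{tnec}.\qed

\end{document}
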